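\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm,tikz}

\def\ket#1{\vert#1\rangle}
\def\bra#1{\langle#1\vert}
\def\ketbra#1{\vert#1\rangle\langle#1\vert}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ez}{\mathbb{E}_0}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Quantum computational universality of the Affleck-Kennedy-Lieb-Tasaki
state on the star lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Single-spin measurements can drive a universal quantum computation if they
are made on a suitable entangled state. The spin-3/2
Affleck-Kennedy-Lieb-Tasaki (AKLT) state is known to be such a resource on
three of the four trivalent Archimedean lattices. On the fourth, the star
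$(3,12^2)$ lattice, the standard measurement produces graph states that do not
percolate, and it was conjectured that geometric frustration prevents
universality. Here we prove that the star-lattice AKLT state is universal.
Adaptive single-spin measurements convert it exactly into a two-dimensional
cluster state, with constant overhead and with probability tending to one. The
main ingredient is a measurement that turns a frustrated triangle into a
three-way junction for a quarter of its outcomes and leaves it usable as a
lossless quantum wire for the others. The proof uses no Monte Carlo sampling,
holds for all boundary conditions, and extends to weakly deformed AKLT states.
\end{abstract}
\maketitle

\section{Introduction}

In measurement-based quantum computation (MBQC), an entangled state is
prepared in advance and an algorithm is run by measuring its spins one at a
time~\cite{Oneway}. A state that allows every quantum circuit to be simulated
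efficiently in this way is called a universal resource. The standard example,
the two-dimensional (2D) cluster state, is not the unique ground state of any
two-body Hamiltonian~\cite{Nielsen}. This has drawn attention to the
Affleck-Kennedy-Lieb-Tasaki (AKLT) states, which are ground states of
isotropic nearest-neighbor antiferromagnets~\cite{AKLT,KLT}.

The spin-1 AKLT chain can process one logical qubit~\cite{Gross,Brennen}. In
two dimensions, Wei, Affleck and Raussendorf~\cite{WAR11,WAR12} and
Miyake~\cite{Miyake11} found that the spin-3/2 state on the honeycomb lattice
is universal. The method of Refs.~\cite{WAR11,WAR12} applies the same
generalized measurement (POVM) to every spin, obtains a random graph state,
and checks by Monte Carlo sampling that the graph percolates. Wei~\cite{Wei13}
used it to establish universality on the square-octagon $(4,8^2)$ and cross
$(4,6,12)$ lattices. It was later extended to mixtures of spin
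magnitudes~\cite{Hybrid}, to spin 2 on the square lattice~\cite{WR15}, and to
randomly decorated and random-bond states~\cite{Guo}; see Ref.~\cite{Review}
for a review.

The remaining trivalent Archimedean lattice is the star $(3,12^2)$, and there
the method fails. Every site belongs to a triangle. Whenever two sites of a
triangle give the same POVM outcome, their bonds to the third site cancel in
the graph state, and the simulations of Ref.~\cite{Wei13} show that the
resulting graphs are subcritical. That work left open whether some other
measurement could succeed, but judged it unlikely and attributed the failure
to geometric frustration. Later work recovered universality on frustrated
lattices by changing the state, either by inserting additional
spins~\cite{Hybrid} or by deforming it toward a graph state~\cite{DB}. The
undeformed star-lattice model has meanwhile been shown to be
gapped~\cite{PomataWei}. To our knowledge, the computational power of its
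ground state has remained undecided.

Is frustration an obstacle for the state, or only for that measurement? We
show that it is only an obstacle for the measurement.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ with the following property. Consider the spin-3/2
AKLT state on a patch of $L\times L$ triangles of the star lattice, with any
boundary condition. Adaptive single-spin measurements convert it, with
probability tending to one as $L\to\infty$, into a 2D cluster state of linear
size at least $cL$. Success is heralded, the output is exact up to known
single-site unitaries, and the classical processing takes time polynomial in
$L$.
\end{theorem}

The number of spins used per cluster qubit is thus bounded by a constant,
which is the best possible scaling. Together with
Refs.~\cite{WAR11,Miyake11,Wei13}, the theorem shows that the AKLT states on
all four trivalent Archimedean lattices are universal.

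The new ingredient is a different measurement of the triangles that carry the
computation. It lets us search along a path for a three-way junction without
breaking the path at the places where the search fails. With it we make a
finite block of the lattice produce a four-qubit Greenberger-Horne-Zeilinger
(GHZ) state with probability above $0.7$, whatever happens in the other
blocks. This exceeds a rigorous upper bound on the site percolation threshold
of the square lattice.

The other tools come from earlier work. We use the POVM and the domain picture
of Refs.~\cite{WAR11,WAR12,Miyake11}, teleportation through valence
bonds~\cite{Verstraete,Gross}, the view of one spin-3/2 as two
qubits~\cite{Cai10}, and local filtering~\cite{BBPS}. The assembly of a
resource from GHZ states and percolating blocks follows
Refs.~\cite{Kieling,Browne,Li}. Correlations are controlled by the loop
expansion of Refs.~\cite{AKLT,KLT} and an induction of the type introduced by
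Dobrushin~\cite{Dobrushin}.

The paper proceeds as follows. Section~\ref{sec:states} fixes notation and
states the two percolation results that we quote. Section~\ref{sec:triangle}
analyzes a single triangle. Section~\ref{sec:protocol} gives the measurement
procedure and reduces Theorem~\ref{thm:main} to a bound on the success
probability of one block, which is proved in Sec.~\ref{sec:prob}. We conclude
in Sec.~\ref{sec:conclude}. Two path counts are carried out in
Appendix~\ref{app:count}.

\section{AKLT states and cluster states with holes}
\label{sec:states}

The star lattice is the honeycomb lattice with every vertex replaced by a
triangle of sites. We call the edges between different triangles {\it dimers}.
We draw the honeycomb as a brick wall and label the triangles by
$(x,y)\in\mathbb{Z}^2$. Dimers join $(x,y)$ to $(x\pm1,y)$, and also to
$(x,y+1)$ if $x+y$ is even or to $(x,y-1)$ if $x+y$ is odd.

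Each site carries three virtual qubits, one for each edge. The AKLT state is
\begin{equation}
\ket{\Phi}\propto\bigotimes_v P_v\bigotimes_e\ket{\phi}_e,\qquad
\ket{\phi}=\frac{\ket{01}-\ket{10}}{\sqrt2},
\end{equation}
where $P_v$ projects the qubits of site $v$ onto their symmetric subspace.
Write $\ket{D_m}=\ket{S_z=\frac32-m}$ for $m=0,\dots,3$. Then
\begin{equation}\label{eq:P}
P\ket{b_1b_2b_3}=\frac{g_m}{\sqrt3}\ket{D_m},\qquad m=b_1+b_2+b_3,
\end{equation}
with $g_0=g_3=\sqrt3$ and $g_1=g_2=1$.

The {\it legs} of a set $R$ of triangles are its virtual qubits on dimers that
leave $R$. Inserting the internal singlets and applying the projectors defines
a linear map $A_R$ from the legs to the physical spins of $R$. We include a
factor 3 per triangle in $A_R$ and put $E_R=A_R^\dagger A_R$. A boundary
condition for a patch is any state of its legs, possibly entangled with other
systems.

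To find $E_R$ for one triangle, use
$2P=1+\frac13\sum_{i<j}\bm\sigma_i\cdot\bm\sigma_j$ and
$\bra{\phi}\sigma^a\otimes\sigma^b\ket{\phi}=-\delta_{ab}$. The contraction of
$(2P)^{\otimes3}$ has constant term $1-\frac19$, and each pair of legs appears
with coefficient $-\frac19+\frac1{27}$. Hence
\begin{equation}\label{eq:E}
E_\triangle=1-\frac1{12}\sum_{i<j}\bm\sigma_i\cdot\bm\sigma_j ,
\end{equation}
where $i,j$ now label the three legs.

Suppose that any measurements have been made outside $R$. An outcome inside
$R$ with Kraus operator $K$ then has probability
\begin{equation}\label{eq:prob}
\frac{\tr(\rho\,A_R^\dagger K^\dagger KA_R)}{\tr(\rho\,E_R)}
\end{equation}
for some density operator $\rho$ on the legs. Our bounds will not depend on
the unknown part of $\rho$.

We define the {\it weight} of a map $A$ with $b$ legs as
$2^{-b}\tr A^\dagger A$. A triangle has weight one, and a measurement divides
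the weight among its outcomes. After an outcome of weight $w$ we take out the
factor $\sqrt w$ and continue with a map of weight one. Weights are only a way
of keeping track of scalar factors. They are converted into probabilities by
Eq.~(\ref{eq:prob}) at the end.

\subsection{Remarks on cluster states with holes}

The cluster state of a lattice is obtained by preparing a qubit in
$\ket{+}$ at each vertex and applying a controlled-$Z$ gate along each edge.
If some vertices are missing, at known positions, we speak of a cluster state
with holes. We use two published results.

\begin{enumerate}
\item[P1] The site percolation threshold of the square lattice satisfies
$p_c<0.68$ (Wierman~\cite{Wierman}).
\item[P2] Let the sites of an $n\times n$ square lattice be occupied
independently with probability $p>p_c$. For some $\alpha(p)>0$, with
probability tending to one, there are at least $\alpha n$ vertex-disjoint
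occupied crossings in each direction. Given that many crossings, a
polynomial-time algorithm finds single-qubit measurements that reduce the
cluster state with holes to a honeycomb cluster state of linear size
proportional to $n$ (Browne {\it et al.}~\cite{Browne}).
\end{enumerate}

The honeycomb cluster state is universal~\cite{Universal}. Having many
crossings is an increasing event, so P2 also applies to any distribution that
stochastically dominates independent occupation with some $p>p_c$.

\section{From frustrated triangles to wires and junctions}
\label{sec:triangle}

The standard POVM~\cite{WAR11,Miyake11} has Kraus operators
\begin{equation}\label{eq:F}
F_a=\sqrt{\tfrac23}\,\big(\ketbra{000}_a+\ketbra{111}_a\big),
\quad a=x,y,z,
\end{equation}
where the subscript gives the quantization axis. We call the outcome $a$ the
{\it color} of the site. The site retains one qubit,
$\ket{s}\equiv\ket{sss}_a$. We have
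$2F_a^\dagger F_a=\frac13(1+\sum_{i<j}\sigma_i^a\sigma_j^a)$, and the
contraction that led to Eq.~(\ref{eq:E}) shows that a triangle never has three
equal colors. Each of the other 24 colorings has weight $1/24$, and it
replaces $E_\triangle$ by
\begin{equation}\label{eq:Ecol}
\begin{cases}
1 & \text{if the three colors differ},\\
1-\sigma_i^a\sigma_j^a & \text{if sites $i,j$ both have color $a$}.
\end{cases}
\end{equation}

We shall build the computation from three kinds of maps, each of weight one.
\begin{itemize}
\item A {\it wire} is $\sqrt2\sum_{i,j}U_{ij}\bra{i,j}$ with $U$ unitary.
\item A {\it junction} is
$2\sum_{u=0,1}\bra{\alpha_u}\bra{\beta_u}\bra{\gamma_u}$, where
$\alpha,\beta,\gamma$ are orthonormal bases of three legs.
\item A {\it station} is a unitary map from two legs onto the four levels of
one physical spin.
\end{itemize}
A wire contracted with a singlet is a unitary map on one qubit, as in
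teleportation. A junction contracted with three singlets is a normalized GHZ
state. At a station both virtual qubits are physically available, and any
operation on them is a single-spin operation. In particular, a Bell
measurement turns a station into a wire, with total weight one.

Now single out one site of a triangle, the {\it apex}, and call the other two
the {\it base}. Apply the POVM (\ref{eq:F}) to the apex only, and quantize all
spins of the triangle along its color. Let $i,j$ be the values of the base
legs and $s$ that of the apex leg, and let a bar denote negation of a bit. By
Eq.~(\ref{eq:P}) each color has weight $1/3$, and up to a phase the remaining
map is
\begin{equation}\label{eq:apex}
\ket{i,j,s}\mapsto\frac12\sum_{c=0,1}(-1)^c g_mg_{m'}
\ket{D_m}\ket{D_{m'}}\ket{s},
\end{equation}
with $m=i+c+\bar s$ and $m'=j+\bar c+\bar s$. The bit $c$ comes from the
singlet between the base sites.

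Two situations will arise for the apex leg. The apex is {\it free} if its leg
is fed the state $(\ket0+e^{i\theta}\ket1)/\sqrt2$ with known $\theta$. Since
Eq.~(\ref{eq:apex}) copies $s$ to the apex spin, a phase gate on that spin
sets $\theta=0$. The apex is {\it frozen} if its leg is fed a known basis
state $\ket s$.

\subsection{The base measurement}

Measure each base site in the orthonormal basis $\ket{p,\eta}$, with $p=0,1$
and $\eta=\pm1$, given by
\begin{equation}\label{eq:basis}
\ket{0,\eta}=\frac{\eta\ket{D_0}+\ket{D_2}}{\sqrt2},\quad
\ket{1,\eta}=\frac{\ket{D_1}+\eta\ket{D_3}}{\sqrt2}.
\end{equation}
The outcomes $(p_1,\eta_1)$ and $(p_2,\eta_2)$ fix the parities of $m$ and
$m'$. Put $u=i\oplus p_1$. Then $c=u\oplus\bar s$ and $j\oplus p_2=\bar u$.
Moreover, $m\in\{0,3\}$ exactly when $u=0$ and $s\ne p_1$, and
$m'\in\{0,3\}$ exactly when $u=1$ and $s\ne p_2$. Each of the 16 outcomes
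therefore has weight $1/16$ and leaves the map
\begin{equation}\label{eq:f}
\ket{i,j,s}\mapsto\delta_{j\oplus p_2,\bar u}\,(-1)^{u+\bar s}f_u(s)\ket{s},
\end{equation}
where
\begin{equation}
f_0(s)=\begin{cases}\eta_1\sqrt3,& s\ne p_1,\\ 1,& s=p_1,\end{cases}\quad
f_1(s)=\begin{cases}\eta_2\sqrt3,& s\ne p_2,\\ 1,& s=p_2.\end{cases}
\end{equation}
We call the triangle, and its apex, {\it sensitive} if $p_1\ne p_2$. Three
rules follow from Eq.~(\ref{eq:f}).

\begin{enumerate}
\item[R1] {\it Junction.} If $p_1\ne p_2$ and $\eta_1\ne\eta_2$, then $f_0$
and $f_1$ are orthogonal vectors of length 2. Measuring the apex qubit in the
basis $\ket{\pm}$ then gives a junction for both results. These junction
outcomes make up $1/4$ of the weight.

\item[R2] {\it Free apex.} Measure the apex qubit in the basis
$(\ket0\pm i\ket1)/\sqrt2$. Because $f_u$ is real and has length 2, the
amplitude has modulus $\frac12|f_u(0)\pm if_u(1)|=1$ for both values of $u$.
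For all 16 base outcomes we obtain a wire, with total weight one.

\item[R3] {\it Frozen apex.} The matrix connecting $i$ to $j$ has singular
values $|f_0(s)|$ and $|f_1(s)|$. If the triangle is not sensitive, this is a
wire, of weight $3/2$ for $s\ne p_1$ and $1/2$ for $s=p_1$. If it is
sensitive, the singular values are $\sqrt3$ and $1$. Suppose that it is joined
to a station through wires. A filter on that station with singular values
$1/\sqrt3$ and $1$ then turns it into a wire of weight $1/2$. The other
outcome of the filter is a failure.
\end{enumerate}

Rule R2 is what the standard POVM lacks. That POVM also gives a three-way
connection with weight $1/4$, but in all other cases it disconnects one leg
chosen at random. Here the two base legs stay connected.

\subsection{Creating stations}

Return to Eq.~(\ref{eq:apex}), with the base unmeasured, and suppose that the
apex is free. Measure the apex qubit in the basis $\ket{\pm}$. The two virtual
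qubits that face the apex are then in the state $\ket{00}\pm\ket{11}$. Up to a
phase this equals $\ket{01}+\ket{10}$ along one of the other two coordinate
axes, and we now quantize along that axis. The terms in which the two inner
qubits of a base site differ cancel against each other. Each result has weight
$1/2$ and leaves two sites joined by a singlet, each with the map
\begin{equation}
G\ket{i,c}=\frac{g_{i+2c}}{\sqrt2}\ket{D_{i+2c}} .
\end{equation}
Measure each of these sites with the Kraus operators
\begin{equation}
K_0=\sum_m g_m^{-1}\ketbra{D_m},\qquad
K_\pm=\sqrt{\tfrac23}\,\ketbra{\chi_\pm},
\end{equation}
where $\ket{\chi_\pm}=(\ket{D_0}\pm\ket{D_3})/\sqrt2$. They satisfy the
completeness relation. The map $K_0G$ is a station of weight $1/2$, and each
$K_\pm G$ is a wire of weight $1/4$. This gives the fourth rule.

\begin{enumerate}
\item[R4] {\it Station.} From $n$ consecutive triangles with free apexes and
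unmeasured bases we obtain one station, together with wires, with total weight
$1-4^{-n}$. Surplus stations are removed by Bell measurements.
\end{enumerate}

\section{From AKLT to GHZ and cluster states}
\label{sec:protocol}

\subsection{Blocks}

Our basic block is the set of triangles
\begin{equation}
R=\big([0,44]\times[0,33]\big)\cup\big([1,43]\times[-15,48]\big).
\end{equation}
It is symmetric under $x\to44-x$ and under $y\to33-y$. It has 170 legs, and no
triangle carries more than one of them. We call the rows $y=0$ and $y=33$ the
{\it rails}, and the four legs at their ends the {\it exits}.

The other blocks are the translates of $R$ by $(45m,33n)$ with $m+n$ even.
They are disjoint, and the only dimers between them are the exits. These join
block $(m,n)$ to the four blocks $(m\pm1,n\pm1)$, so the blocks form a square
lattice. Every other leg of a block faces a site that lies in no block. We
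call these the {\it wall sites} of the block. A site has only one dimer, so
different blocks have different wall sites.

\begin{figure}
\begin{tikzpicture}[scale=0.7]
\foreach \y in {0,1,2,3} \draw[gray] (-4.4,\y)--(5.4,\y);
\foreach \x in {-4,-2,0,2,4}
 {\draw[gray] (\x,0)--(\x,1); \draw[gray] (\x,2)--(\x,3);}
\foreach \x in {-3,-1,1,3,5}
 {\draw[gray] (\x,1)--(\x,2); \draw[gray] (\x,0)--(\x,-0.4);
  \draw[gray] (\x,3)--(\x,3.4);}
\draw[line width=2pt] (-4.4,0)--(5.4,0);
\draw[line width=2pt]
 (0,0)--(0,1)--(1,1)--(1,2)--(2,2)--(2,3)--(3,3)--(3,3.4);
\foreach \x/\y in {-4/1,-2/1,-1/1,0/2,1/3,2/1,4/1,3/2,4/3}
 \draw[fill=white] (\x,\y) circle (0.13);
\fill (0,0) circle (0.17);
\node[below] at (0,-0.15) {$(0,0)$};
\end{tikzpicture}
\caption{\label{fig:junction} The track (thick lines) near a junction (filled
circle), which has been moved to the origin. Each vertex of the brick wall is
a triangle of the star lattice. Open circles mark the buffer triangles that
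face an apex.}
\end{figure}

\subsection{The measurement procedure}

Each block is treated separately, in five steps.

\smallskip\noindent{\bf Step 1: walls.} Apply the POVM (\ref{eq:F}) to each
wall site and measure its qubit in the basis $\ket s$. The leg of $R$ facing
it is thereby fed a known Pauli eigenstate. From now on we absorb these states
into $A_R$, so that $E_R$ acts on the four exits only.

\smallskip\noindent{\bf Step 2: junctions.} The apex of a rail triangle is the
site with the vertical dimer. On each rail, go through the 15 triangles
$x=8,10,\dots,36$ in order. Color the apex and measure the base in the basis
(\ref{eq:basis}). Stop at the first junction outcome and apply R1. The block
fails if either rail yields no junction.

\smallskip\noindent{\bf Step 3: the track.} Let the junctions be $(x_0,0)$ and
$(x_{32},33)$. Choose $x_y=x_{y-1}\pm1$ for $y=1,\dots,32$, taking all plus
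signs first if $x_0+x_{32}\le44$ and all minus signs first otherwise. The 64
triangles $(x_{y-1},y)$ and $(x_y,y)$ form a path between the junctions, which
we call the {\it rung}; see Fig.~\ref{fig:junction}. It lies within columns 6
to 38 and consists of two straight arms. Each arm has at least two rows, and
one has at least 16.

The rails and the rung form the H-shaped {\it track}, which has 154 triangles.
The rest of $R$ is the {\it buffer} $\cB$. Each of the 152 track triangles
other than the junctions has exactly one dimer leading into the buffer, and
the site with this dimer is its apex. From here on, ``apex'' refers to these
152 sites.

We {\it reserve} five groups of four triangles for stations. Four groups are
at $2\le x\le5$ and $39\le x\le42$ on the rails. The fifth consists of the
eighth and ninth rows of an arm with at least 16 rows. The other 132 triangles
with an apex are {\it ordinary}. Color all buffer sites and all apexes not yet
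colored. Measure the remaining bases of ordinary triangles in the basis
(\ref{eq:basis}). All reserved triangles count as sensitive.

\smallskip\noindent{\bf Step 4: decoupling the apexes.} Consider the bonds
with at least one end in the buffer. A {\it domain} is a maximal set of sites
of one color connected by such bonds. Apexes and wall sites are called
{\it terminals}. A triangle has at most one bond with equal colors, so a
domain is a path or a cycle, and terminals can only be its endpoints. Two
domains are {\it coupled} if they contain the two ends of a dimer, or two
sites of a buffer triangle with three different colors.

Go through the sensitive apexes in a fixed order. Select an apex if its domain
contains no other terminal and is not coupled to the domain of an apex already
selected. In the domain of a selected apex, measure every site except the apex
in the basis $\ket{\pm}$. Measure all sites of all other domains in the basis
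$\ket s$. Lemma~\ref{lem:clean} below shows that the selected apexes become
free and the others frozen. Let $N$ be the number of frozen sensitive apexes.
The block fails if $N\ge2$.

\smallskip\noindent{\bf Step 5: wires and stations.} Apply R2 to the ordinary
triangles with a free apex. In each reserved group apply R4 to the triangles
with a free apex. If a reserved triangle has a frozen apex, measure its base
in the basis (\ref{eq:basis}) and treat it by R3 according to the outcome. The
block fails if some group yields no station. At most one triangle now needs
the filter of R3. The stretch of track that contains it ends at a station, and
we apply the filter there. If no failure has occurred, the block
{\it succeeds}.

\smallskip
In a successful block the track consists of wires, two junctions and five
stations. Each exit is mapped unitarily to the outer qubit of the nearest
station. Each junction leaves a GHZ state on the three station qubits that
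face it. A Bell measurement at the station on the rung merges these into a
four-qubit GHZ state on the inner qubits of the four rail stations. Up to
known local unitaries, every successful outcome thus acts on the exits as a
scalar times the isometry
\begin{equation}\label{eq:iso}
\ket{\xi}\mapsto\ket{\xi}_{\rm outer}\otimes
\frac{\ket{0000}+\ket{1111}}{\sqrt2}.
\end{equation}

\begin{proposition}\label{prop:block}
Conditioned on any outcomes at the wall sites and in the other blocks, a block
succeeds with probability greater than $0.7$.
\end{proposition}

We prove this in Sec.~\ref{sec:prob} and first draw the consequences.

\subsection{Universality}

\noindent{\it Proof of Theorem~\ref{thm:main}.} The patch contains an
$n\times n$ piece of the square lattice of blocks, together with its wall
sites, where $n$ is proportional to $L$. Reveal the outcomes one block at a
time. By Proposition~\ref{prop:block}, the set of successful blocks
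stochastically dominates independent site percolation with $p=0.7$.

By Eq.~(\ref{eq:iso}), the GHZ state of a successful block is unentangled with
everything else, even if neighboring blocks fail. If two neighboring blocks
both succeed, the singlet on their common dimer becomes a maximally entangled
state of two outer qubits. Use it to teleport the GHZ qubit of the right-hand
station to the left-hand station. That station now holds one qubit of each GHZ
state, and we apply a controlled-$Z$ gate to these two qubits.

A GHZ state is the state $\ket+$ in a repetition code, and this gate is a
logical controlled-$Z$ gate. Keep the qubit of each GHZ state at the upper
right station of its block, and measure the other three in the basis
$\ket\pm$. Up to Pauli operators, the result is the square-lattice cluster
state with holes at the failed blocks, and its qubits sit on distinct spins.
All operations have acted on single spins, and the unitaries among them can be
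absorbed into later measurements. Since $0.7>p_c$ by P1, the theorem follows
from P2. \epf

The same proof covers deformed states $\bigotimes_vT_v\ket\Phi$, where the
$T_v$ are known operators with singular values in $[1,1+\epsilon]$. In the
spirit of Ref.~\cite{DBB}, we undo the deformation by a measurement. The Kraus
operator $T_v^{-1}$ occurs with probability at least $(1+\epsilon)^{-2}$ in
any state. A block and its wall have fewer than 9000 sites, and we let the
block fail unless all of them are restored. Its conditional success
probability is then at least $0.7(1+\epsilon)^{-18000}$, which exceeds $0.68$
for $\epsilon\le10^{-6}$. Universality therefore holds on an open set of
deformations around the AKLT point.

\section{Success probability of a block}
\label{sec:prob}

Fix the outcomes at the wall. By Eq.~(\ref{eq:iso}), the sum of
$A_R^\dagger K^\dagger KA_R$ over all successful outcomes is a number $W$
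times the identity. By Eq.~(\ref{eq:prob}), the success probability is at
least $W/\|E_R\|$. We bound $W$ from below and $\|E_R\|$ from above.

The outcomes of Step 2 in which both junctions are found have total weight
$[1-(3/4)^{15}]^2$. Fix the positions of the junctions, and hence the track
and the buffer. Let $W'$ be the contribution of these positions to $W$,
divided by their weight in Step 2.

Let $\Ez$ denote the average over colors and ordinary base outcomes, taken
with their weights and conditioned on these positions. Under $\Ez$ different
triangles are independent. A buffer triangle is uniform over its 24 colorings.
The color of an apex is uniform and independent of the base outcome. An
ordinary triangle is sensitive with probability $1/2$, or $1/3$ if it was
rejected in Step 2. If it is not sensitive, the common value $p_1=p_2$ is
uniform. The correlations of the AKLT state enter through a factor $z$, which
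we now identify.

\subsection{The weight of the successful outcomes}

\begin{lemma}\label{lem:clean}
Up to a scalar, each outcome of Step 4 leaves the selected apexes free and the
others frozen. Summed over the outcomes with given frozen values $\bm s$, the
squared moduli of the scalars equal $z\,\pi(\bm s)$. Here $\pi$ is the
marginal of a probability distribution on all apex values that is determined
by the colors and the wall. The number $z$ is a product with a factor $2$ for
each closed domain and a factor $0$ or $2$ for each domain joining two wall
sites.
\end{lemma}

\pf A singlet between sites of equal color forces their bits to be opposite,
so each domain carries one bit. For sites of different colors, the amplitudes
of the singlet form a multiple of a $2\times2$ unitary matrix with entries of
equal modulus. They therefore equal $\frac12(-1)^{st}$ times a phase depending
on $s$ and a phase depending on $t$, where $s,t$ are the two bits.

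Two domains that are not coupled can meet only in triangles with two equal
colors. There the two bonds between them give
$(-1)^{st}(-1)^{s\bar t}=(-1)^s$, which does not entangle them. The bits of
all domains without a selected apex are measured, and the measurements in the
basis $\ket\pm$ contribute only signs and constants. As a function of the bits
of the selected apexes, the amplitude is thus a constant times a product of
known single-bit phases. This proves the first statement.

Next fix the values of all 152 apexes and sum over the outcomes in the buffer.
Through its dimer, each apex feeds the buffer with the operator
$\frac12\cdot\frac12(1\pm\sigma^a)$, and each wall site feeds it with
$\frac12(1\pm\sigma^a)$. We contract these with the operators (\ref{eq:Ecol}).
A product of Pauli operators survives only if it runs along entire domains
that are closed or have two terminals. Each such domain gives a factor
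$1\pm1$, with the plus sign for a closed one. The domains without an apex give
$z$. A domain with an apex and a second terminal gives 2 if the two terminal
values are compatible and 0 otherwise. These last factors, multiplied by
$2^{-152}$, form a probability distribution. In it the selected apexes are
uniform and independent of the rest, which accounts for the normalization of
their states $(\ket0+e^{i\theta}\ket1)/\sqrt2$. \epf

\begin{lemma}\label{lem:W}
$W'\ge(1-4^{-4})^5\,\Ez[z(1-N/2)]$.
\end{lemma}

\pf By R3, each triangle that is not sensitive contributes a factor $3/2$ or
$1/2$, according to whether its apex value differs from $p_1=p_2$. The
selection in Step 4, the number $z$ and the distribution $\pi$ do not depend
on this common parity. Averaging over these parities at fixed $\bm s$
therefore replaces all these factors by one.

If $N=0$, then R2 and R4 give the factor $(1-4^{-4})^5$. If $N=1$ and the
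frozen sensitive triangle is ordinary, R3 multiplies this by $1/2$. If it is
reserved, its base measurement and R3 give a wire with total weight
$\frac12\cdot1+\frac12\cdot\frac12=\frac34$, for either apex value. The other
three triangles of its group give a station with weight $1-4^{-3}$, and
$\frac34(1-4^{-3})>\frac12$. If $N\ge2$, the weight is zero and
$1-N/2\le0$. Summing over $\bm s$ with Lemma~\ref{lem:clean} proves the
claim. \epf

\subsection{Expansion in strings}

Expand the product of the operators (\ref{eq:E}) over $R$ and contract the
dimers. A term survives only if its Pauli operators form disjoint
{\it strings}. A string is a cycle of triangles, or a self-avoiding path of
triangles between two of the 170 legs. Write $|\gamma|$ for the number of
triangles in a string $\gamma$ and $\zeta(\gamma)$ for its factor in the
expansion. A wall leg selects one Pauli component. Hence
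$\|\zeta(\gamma)\|\le12^{-|\gamma|}$ if $\gamma$ ends on a wall leg, and
$\|\zeta(\gamma)\|\le3\cdot12^{-|\gamma|}$ in all cases.

For $\Lambda\subseteq\cB$, let $Z(\Lambda)$ be the sum of
$\prod\zeta(\gamma)$ over all families of disjoint strings contained in
$\Lambda$. It is a real number, because the exits lie on the track. Set
\begin{equation}
\kappa=1.032,\qquad \lambda=\kappa/12=0.086 .
\end{equation}

\begin{lemma}\label{lem:ratio}
For $v\in\Lambda\subseteq\cB$ we have
$0<Z(\Lambda\setminus v)\le\kappa Z(\Lambda)$. Moreover,
$\|E_R\|\le e^{0.035}Z(\cB)$.
\end{lemma}

\pf At most $3k\,2^{k-3}$ paths and $3\cdot2^{k-3}$ cycles of $k$ triangles
pass through $v$. Cycles have $k\ge6$. Since no triangle has two legs of $R$,
open strings have $k\ge2$ and are determined by their triangles. For the
strings in $\cB$ this gives
\begin{equation}
\sum_{\gamma\ni v}|\zeta(\gamma)|\kappa^{|\gamma|}
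\le\frac38\sum_{k\ge2}k(2\lambda)^k+\frac98\sum_{k\ge6}(2\lambda)^k<0.03 .
\end{equation}
We use induction on $|\Lambda|$, starting from $Z(\emptyset)=1$. The induction
hypothesis gives
$0<Z(\Lambda\setminus\gamma)\le\kappa^{|\gamma|-1}Z(\Lambda\setminus v)$ for
$\gamma\ni v$. Therefore
\begin{align}
Z(\Lambda)&=Z(\Lambda\setminus v)
+\sum_{v\in\gamma\subseteq\Lambda}\zeta(\gamma)Z(\Lambda\setminus\gamma)
\nonumber\\
&\ge(1-0.03/\kappa)Z(\Lambda\setminus v)\ge Z(\Lambda\setminus v)/\kappa .
\end{align}

For the second statement, fix the strings that meet the track and sum over the
others. That sum is $Z$ of the unoccupied part of $\cB$, which is at most
$Z(\cB)\prod\kappa^{|\gamma|}$, with the product over the fixed strings. Thus
$\|E_R\|\le e^\Sigma Z(\cB)$, where
\begin{equation}\label{eq:Sigma}
\Sigma=\sum_{\gamma\ \text{meets the track}}
\|\zeta(\gamma)\|\,\kappa^{|\gamma|}.
\end{equation}
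Appendix~\ref{app:count} shows that $\Sigma<0.035$. \epf

\subsection{The number of frozen sensitive apexes}

A {\it bridge} is a self-avoiding path of $k\ge1$ buffer triangles, together
with the two dimers that join its ends to two distinct terminals, at least one
of which is an apex. Bridges are unoriented. Assign to a terminal the number
$\mu=0$ if it is a wall site, $\mu=1/2$ if it is an ordinary apex, and $\mu=1$
if it is a reserved apex. This bounds the probability that the terminal is a
sensitive apex. For a bridge $\gamma$ whose ends have the numbers $\mu,\mu'$,
define
\begin{equation}\label{eq:C}
C(\gamma)=\mu+\mu'+(3k+2)\mu\mu',\qquad k=|\gamma| .
\end{equation}

\begin{lemma}\label{lem:N}
$\Ez[z]=Z(\cB)$, and
\begin{equation}
\Ez[zN]\le\frac{Z(\cB)}3\sum_{\text{bridges }\gamma}
C(\gamma)\lambda^{|\gamma|}.
\end{equation}
\end{lemma}

\pf For $\Lambda\subseteq\cB$, let $z_\Lambda$ be the product of those factors
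of $z$ whose domains use only triangles of $\Lambda$. It is the contraction of
the operators (\ref{eq:Ecol}) on $\Lambda$, with the wall states inserted and
all other legs of $\Lambda$ maximally mixed. The average of (\ref{eq:Ecol})
over the 24 colorings is $E_\triangle$. Hence $\Ez[z_\Lambda]=Z(\Lambda)$,
which includes the first statement.

Between its terminals a bridge runs along $k+1$ dimers and $k$ triangle bonds.
Let $M_\gamma$ be the event that all these bonds join equal colors. Let
$Q_\gamma$ be the event that all but one of them do, and that the exception is
either a dimer or a bond of a triangle with three different colors. Under
$\Ez$ each dimer has equal colors with probability $1/3$. Each triangle has
equal colors on the given bond with probability $1/4$, and three different
colors with probability $1/4$. These events are independent for different
dimers and triangles along the bridge, because the law of each triangle is
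invariant under permutations of the colors. Thus $M_\gamma$ has probability
$\frac13 12^{-k}$. The probability of $Q_\gamma$ is larger by the factor
$2(k+1)+k=3k+2$.

Suppose that a sensitive apex is frozen. Either its domain has a second
terminal, and then $M_\gamma$ holds for the bridge along that domain. Or its
domain is coupled to that of a selected apex, and then $Q_\gamma$ holds for
the bridge along the two domains. In both cases the path is self-avoiding,
since a triangle has at most one bond with equal colors. Consequently
\begin{equation}\label{eq:N}
N\le\sum_\gamma\big[(\nu+\nu')\,\bm 1_{M_\gamma}
+\nu\nu'\,\bm 1_{Q_\gamma}\big],
\end{equation}
where $\nu,\nu'\in\{0,1\}$ indicate whether the two terminals are sensitive
apexes. They are independent of each other and of the colors.

On $M_\gamma$ or $Q_\gamma$, every bond with equal colors inside a triangle of
$\gamma$ belongs to the domain of an apex. No domain contributing to $z$ can
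then use a triangle of $\gamma$, so $z=z_{\cB\setminus\gamma}$. The latter is
independent of both events. Its average is
$Z(\cB\setminus\gamma)\le\kappa^kZ(\cB)$ by Lemma~\ref{lem:ratio}. Multiplying
Eq.~(\ref{eq:N}) by $z$ and averaging gives the result. \epf

\begin{table}[t]
\begin{tabular}{|c|c|c|c|c|}
\hline
$k$ & apex--apex & apex--wall & $\sum C$ & $\sum C\lambda^k$\\
\hline
1 & 2 & 8 & 8.5 & 0.731\\
2 & 3 & 0 & 9 & 0.067\\
3 & 148 & 8 & 740 & 0.471\\
4 & 7 & 16 & 128 & 0.008\\
$\ge5$ & & & $80(k+2)2^k$ & 0.105\\
\hline
total & & & & 1.382\\
\hline
\end{tabular}
\caption{\label{tbl:bridges} Upper bounds on the number of bridges with $k$
triangles and on their contribution to the sum in Lemma~\ref{lem:N}. They hold
for all positions of the junctions and are derived in
Appendix~\ref{app:count}.}
\end{table}

\noindent{\it Proof of Proposition~\ref{prop:block}.} By Lemma~\ref{lem:N} and
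Table~\ref{tbl:bridges},
\begin{equation}
\Ez[z(1-N/2)]\ge\Big(1-\frac{1.382}{6}\Big)Z(\cB)>0.769\,Z(\cB).
\end{equation}
Lemmas~\ref{lem:W} and~\ref{lem:ratio} now bound $W'/\|E_R\|$ independently of
the positions of the junctions. Summing over these positions, we obtain
\begin{align}
\frac{W}{\|E_R\|}
&\ge\big[1-(3/4)^{15}\big]^2(1-4^{-4})^5\times0.769\,e^{-0.035}\nonumber\\
&>0.973\times0.980\times0.769\times0.965>0.7 .
\end{align}
This completes the proof of the proposition, and with it that of
Theorem~\ref{thm:main}. \epf

\section{Concluding remarks}
\label{sec:conclude}

We have proved that the spin-3/2 AKLT state on the star lattice is a universal
resource for MBQC with constant overhead. This answers the question left open
in Ref.~\cite{Wei13} and settles the last trivalent Archimedean lattice. The
result is consistent with the simulations reported there, which concern the
POVM (\ref{eq:F}) applied to every site. Our procedure uses that POVM almost
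everywhere and departs from it only on the bases of the track triangles.

The block was chosen so that its success probability can be bounded by hand.
It contains several thousand spins, and we have not tried to minimize this
number or to maximize the allowed deformation.

The spin-2 state on the kagome lattice has also been argued not to be
universal because of frustration~\cite{Hybrid,WR15}. Our result shows that the
failure of a fixed POVM does not decide such a question. The present estimates
do not carry over, however. They rely on the small coefficient $1/12$ in
Eq.~(\ref{eq:E}), and kagome triangles share sites instead of being separated
by dimers. That case remains open.

\appendix
\section{Counting bridges and strings}
\label{app:count}

We use two facts about the brick wall. It has no cycle shorter than six, so a
self-avoiding path with at most four triangles is a shortest path. Also,
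vertical dimers are never consecutive, so triangles that are $r$ rows apart
have distance at least $2r-1$.

\subsection{Bridges}

Call the buffer triangle facing an apex its {\it entry}. A bridge cannot cross
the track. The bridges with $k\le4$ fall into four classes.

{\it (i) Straight sides.} The track has ten straight sides: two outer sides of
the rails, four inner pieces of the rails, and four sides of the arms. Entries
that are $j$ places apart on one side have distance $2j$. Only consecutive
apexes contribute, each pair through one bridge with $k=3$. There are
$152-10=142$ such pairs. Each reserved group has two consecutive apexes on
either side of the track. Thus 10 pairs have two reserved ends, 20 have one,
and 112 have none.

{\it (ii) Between a rail and the rung.} The entries of a rail lie in the
adjacent row, and their vertical dimers point to the rail. An entry in the
$r$th row from that rail is therefore at distance at least $2(r-1)$ from them,
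and only $r=1,2$ matter. By symmetry we may use the coordinates of
Fig.~\ref{fig:junction}.

On the right, the rail has entries $(2,1),(4,1),\dots$ and the rung has
entries $(2,1),(3,2)$. The common entry $(2,1)$ gives one bridge with $k=1$.
The other three pairings of the listed entries give $k=3$.

On the left, the rail has entries $(-2,1),(-4,1),\dots$ and the rung has
entries $(-1,1),(0,2)$. The pair $(-2,1),(-1,1)$ gives $k=2$. The pairs
$(-4,1),(-1,1)$ and $(-2,1),(0,2)$ give one bridge each with $k=4$.

There are two junctions. The rung end of each of these bridges is ordinary.
For $k\le2$ the rail end lies in columns 6 to 38 and is ordinary too.

{\it (iii) Between the two arms.} Only entries at most two rows apart matter.
Shift and reflect so that the rung passes through $(-1,0)$, $(0,0)$, $(0,1)$,
$(-1,1)$ at its bend. On the left the entries are $(-3,-1),(-2,0)$ below the
bend and $(-2,1),(-3,2)$ above it. They give one bridge with $k=2$, whose ends
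are ordinary, and two with $k=4$. On the right the entries are $(0,-1),(1,0)$
and $(1,1),(0,2)$. The only short bridge is $(1,0),(2,0),(2,1),(1,1)$, with
$k=4$.

{\it (iv) From an apex to the wall.} The rung is too far from the wall, and so
are the rails except near the exits. Above the exit at $(0,0)$ the bridges are
\begin{align*}
k=1:&\quad(0,1);\\
k=3:&\quad(2,1),(1,1),(0,1);\\
k=4:&\quad(0,1),(1,1),(1,2),(0,2);\\
k=4:&\quad(2,1),(1,1),(1,2),(0,2).
\end{align*}
The first starts at an ordinary apex. The map $(x,y)\to(x+1,-y)$ gives the
bridges below the exit. With four exits, this list occurs eight times.

These classes give the counts in Table~\ref{tbl:bridges}. By
Eq.~(\ref{eq:C}), the sums of $C$ are at most
\begin{align*}
k=1:&\quad 2\times\tfrac94+8\times\tfrac12=8.5,\\
k=2:&\quad 3\times3=9,\\
k=3:&\quad 112\times\tfrac{15}4+(20+6)\times7+10\times13+8=740,\\
k=4:&\quad 7\times16+16=128 .
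\end{align*}

For $k\ge5$ we use $C\le h(\mu)+h(\mu')$ with $h(\mu)=\mu+(3k+2)\mu^2/2$. At
most $2^k$ bridges with $k$ triangles start at a given apex, and
$132\,h(\frac12)+20\,h(1)\le80(k+2)$. With $q=2\lambda=0.172$, the long
bridges contribute at most
\begin{equation}
80\sum_{k\ge5}(k+2)q^k=80q^5\Big[\frac7{1-q}+\frac q{(1-q)^2}\Big]<0.105 .
\end{equation}

\subsection{Strings that meet the track}

An open string with at most ten triangles that meets the track has an end
within distance 4 of the track. At most 20 legs are that close, namely those
in the five rows centered on each exit. Such a string is too short to join two
exits, so it ends on a wall leg.

Near the exit at $(0,0)$, the strings with at most four triangles that meet
the track are
\begin{align*}
&(0,0),(0,1);\qquad (0,0),(1,0),(1,-1);\\
&(0,1),(0,0),(1,0),(1,-1).
\end{align*}
The other three exits are equivalent. For longer open strings we use that at
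most $2^{k-1}$ strings with $k$ triangles start at a given leg. Finally, each
of the 154 track triangles lies on three cycles of length 6, and all other
cycles have length at least 10. The sum in Eq.~(\ref{eq:Sigma}) therefore
obeys
\begin{align}
\Sigma\le{}&4(\lambda^2+\lambda^3+\lambda^4)+10\sum_{k\ge5}q^k
+255\sum_{k\ge11}q^k\nonumber\\
&+462\Big(3\lambda^6+\frac38\sum_{k\ge10}q^k\Big)\nonumber\\
<{}&0.0324+0.0019+0.00001+0.0006<0.035 .
\end{align}

\end{document}
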